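\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Res}{Theorem}
\newtheorem{CorRes}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the existence and centering of large isoperimetric
regions in manifolds with finitely many $C^0$-asymptotically Schwarzschild ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. Mu\~noz Flores and Nardulli, building on work of
Eichmair and Metzger, proved that a complete manifold with finitely many
$C^0$-asymptotically Schwarzschild ends of positive mass has isoperimetric
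regions of every large volume. Outside a fixed compact set, each such region is
a small perturbation of a centered coordinate ball in a single end. We give a
direct proof in every dimension $n\geq3$, without assuming the one-ended case.
One explicit radial change of coordinates makes the metric larger than the
Euclidean one and moves the mass into the volume density. Centering then follows
from the Euclidean isoperimetric inequality and the monotonicity of $|y|^{2-n}$.

\bigskip
\noindent{\bf AMS subject classification:} 49Q20, 53A10, 53C42.

\tableofcontents

\section{Introduction}

Bray \cite{Bray} showed that centered spheres solve the isoperimetric problem
outside the horizon of the Schwarzschild manifold. Eichmair and Metzger
\cite{EMa,EMb} proved that large isoperimetric regions exist, and are close to
centered balls, in every one-ended manifold that is $C^0$-asymptotic to
Schwarzschild of positive mass. Brendle and Eichmair \cite{BE} treated the
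doubled Schwarzschild manifold, and Mu\~noz Flores and Nardulli \cite{MN} any
finite number of ends.

The only proof of this last result known to us has several layers. In
\cite{EMa,EMb}, Bray's volume preserving charts are built for each radius by
matching a cone to the Schwarzschild metric and solving differential equations.
Their expansion gives an effective comparison theorem. This is transferred to
the actual metric for sets with controlled area growth, and leads to
\cite[Theorem 4.1]{EMb}. Then \cite{MN} combines that theorem with generalized
isoperimetric regions in limit manifolds, the continuity of the profile and the
description of small isoperimetric regions, in a case analysis of the volume
lost at infinity.

The proof below uses none of these results. It starts from the form that the
exterior Schwarzschild metric takes in terms of the area radius $s$,
\[
 g_m=\frac{ds^2}{1-2ms^{2-n}}+s^2g_{\Sph^{n-1}}.
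\]
This metric dominates the Euclidean one, agrees with it on centered spheres, and
has a decreasing volume density. So among sets of given Euclidean volume, a
centered ball has both the least area and the greatest volume. Our main
observation is that, after a lower order correction of $s$, the domination holds
\emph{exactly for the perturbed metric $g$}, while the other two properties hold
up to negligible errors. No error term has to be integrated over an unknown
hypersurface. The comparison therefore applies to arbitrary finite perimeter
sets, minimizing sequences included, and to all the ends at once.

Comparison with a model space through a radial map is Bray's idea, developed by
Bray and Morgan \cite{BM}. Related inequalities for warped products are in
\cite{Kwong,LX}, and we claim no novelty in the exact Schwarzschild case. The
other devices we use are classical: trading the volume constraint for a penalty
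(see \cite{EF} and \cite[Chapter 21]{Maggi}), splitting a minimizing sequence as
in \cite{RR}, and De Giorgi's density estimate. The use of mean convex spheres as
barriers comes from the proof of \cite[Theorem 4.1]{EMb}. We prove each of these
in the form needed. Besides basic facts on finite perimeter sets, we quote only
the Euclidean isoperimetric inequality and, to write the boundary as a graph,
the standard $\varepsilon$-regularity theorem and Schauder estimates.

\subsection{Finite perimeter sets in Riemannian manifolds}

Manifolds and metrics are smooth. We write $V$ for volume, $A$ for
$(n-1)$-dimensional Hausdorff measure, $\partial^*F$ for the reduced boundary of
$F$, and $\Per(F,W)=A(\partial^*F\cap W)$ for its perimeter in an open set $W$.
We put $\Per(F)=\Per(F,M)$. A subscript indicates a metric other than $g$, and
$\delta$ is the Euclidean metric. Sets are identified up to null sets. We use
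representatives such that both $F$ and its complement have positive volume in
every neighborhood of every point of $\partial F$.

We use freely compactness, lower semicontinuity, traces, the divergence theorem,
the coarea formula, and the formulas for cutting along a smooth hypersurface; see
\cite{Maggi}. In $\R^n$, $|G|$ is Lebesgue measure, $B_r=\{|x|<r\}$ and
$\omega=|B_1|$. The Euclidean isoperimetric inequality reads
\begin{equation}\label{Eq:Euclid}
 \Per_\delta(G)\geq n\omega\rho^{n-1}\qquad\text{if }|G|=\omega\rho^n<\infty .
\end{equation}

\subsection{Isoperimetric profile and regularity}

\begin{Def}
The \textbf{isoperimetric profile} of $M$ is $I(v)=\inf\{\Per(F):V(F)=v\}$. A set
attaining this infimum is an \textbf{isoperimetric region} of volume $v$.
\end{Def}

The following is the $\varepsilon$-regularity theorem for almost minimizers of
elliptic integrands \cite{Bom,DS}, specialized to Riemannian area. See \cite{Sim}
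for a treatment with finite perimeter sets, and \cite[Chapter 26]{Maggi} for the
case $h=\delta$. It holds in all dimensions. Here $\nu_G$ is the Euclidean outer
unit normal.

\begin{Thm}[$\varepsilon$-regularity]\label{Thm:Reg}
There are $\varepsilon_0,\kappa,\beta\in(0,1)$, depending only on $n$, with the
following property. Let $h$ be a metric on $B_1$ with
$\|h-\delta\|_{C^2}\leq\varepsilon_0$. Let $G$ be a finite perimeter set with
$0\in\partial G$ and
\[
 \Per_h(G,B_1)\leq\Per_h(G',B_1)+\varepsilon_0V_h(G\Delta G')
 \quad\text{whenever }G\Delta G'\subset\subset B_1 .
\]
Suppose that $\int_{\partial^*G\cap B_1}|\nu_G-e|^2\,dA_\delta\leq\varepsilon_0$
for a unit vector $e$. Then in $B_\kappa$ the set $G$ is the subgraph, in the
direction $e$, of a function on $e^\perp$ of $C^{1,\beta}$ norm at most $1$.
\end{Thm}

\subsection{Main Results}

The next statement contains Theorem 1 of \cite{MN}, including its description of
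the minimizers, and Corollary 1 of \cite{MN}, where the masses may differ. The
hypotheses are spelled out in Definition \ref{Def:AS}.

\begin{Res}\label{Res:Main}
Let $(M^n,g)$, $n\geq3$, be an initial data set whose ends $E_1,\dots,E_l$, with
charts $x_1,\dots,x_l$, are $C^0$-asymptotic to Schwarzschild of masses
$m_1,\dots,m_l>0$ at rate $\gamma$. There are $R>1$, $V_0>0$ and a geodesic ball
$B$ such that for every $v\geq V_0$ an isoperimetric region of volume $v$ exists.
Moreover, for each such region $\Omega$ there is an index $k$ with
$m_k=\max_im_i$ for which the following hold, with $E=\{|x_k|>R\}$ and
$\Sigma=\partial E$.
\begin{enumerate}
\item[(i)] $\Omega\setminus E\subseteq B$, and $\Omega$ contains a neighborhood
of $\Sigma$.
\item[(ii)] Define $\bar r$ by $V(\Omega\cap E)=V(\{R<|x_k|<\bar r\})$. Then
$\Omega\cap E$ is the region below a normal graph over the centered coordinate
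sphere of radius $\bar r$:
\[
 \Omega\cap E=\bigl\{R<|x_k|<\bar r\,\bigl(1+u(x_k/|x_k|)\bigr)\bigr\},
 \qquad u\in C^\infty(\Sph^{n-1}).
\]
For every $\alpha\in(0,1)$, $\|u\|_{C^{2,\alpha}}\to0$ as $v\to\infty$, uniformly
in $\Omega$.
\item[(iii)] Let $W$ be either $E$ or $M\setminus\overline E$. Then
$\Omega\cap W$ has least relative perimeter in $W$ among the finite perimeter
subsets of $W$ that have the same volume and contain $\Sigma$, in the sense that
their trace on $\Sigma$ is $1$.
\end{enumerate}
\end{Res}

\begin{Rem}
In \cite{MN} the boundary $\Sigma$ of an end is placed at coordinate radius $1$.
That normalization is recovered by absorbing the sets $\{|x_i|\leq R\}$ into the
compact part of $M$ and reparametrizing the radius on a bounded interval. For
$l\geq2$ some such choice of the compact part is necessary; see Remark
\ref{Rem:Sigma}.
\end{Rem}

We also recover the existence and centering theorems of \cite[Section 4]{EMb},
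and find that $\Omega\cap E$ is a region of exactly the kind described there.

\begin{CorRes}\label{Cor:OneEnd}
If $l=1$ and $v$ is large, then $\Omega\supseteq M\setminus E$, so that
$\partial\Omega$ is just the graph in (ii). For general $l$, close off each end
$\{|x_i|\geq R\}$ smoothly by a ball, obtaining one-ended manifolds $\hat M_i$.
For large $v$, the union of $\Omega\cap E$ and the ball is isoperimetric in
$\hat M_k$.
\end{CorRes}

Theorem 2 of \cite{MN}, on existence for all volumes under a stronger decay
hypothesis, is a separate result and is not considered here.

\section{Proof of Theorem \ref{Res:Main} and Corollary \ref{Cor:OneEnd}}

\subsection{Definitions and notations}

\begin{Def}[\cite{EMb,MN}]\label{Def:AS}
A connected complete Riemannian manifold $(M^n,g)$ without boundary is an
\textbf{initial data set} if the complement of some bounded open set is a disjoint
union of \textbf{ends} $E_1,\dots,E_l$, with diffeomorphisms
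$x_i:E_i\to\R^n\setminus B_1$ in which
\begin{equation}\label{Eq:AF}
 |x|\,|g-\delta|+|x|^2|\partial g|+|x|^3|\partial^2g|\leq C
 \qquad\text{for }|x|\geq2 .
\end{equation}
The end $E_i$ is \textbf{$C^0$-asymptotic to Schwarzschild of mass $m_i>0$ at
rate $\gamma\in(0,1]$} if moreover
\begin{equation}\label{Eq:AS}
 \Bigl|g-\Bigl(1+\frac{m_i}{2|x|^{n-2}}\Bigr)^{\frac4{n-2}}\delta\Bigr|
 \leq C|x|^{2-n-\gamma}\qquad\text{for }|x|\geq2 .
\end{equation}
\end{Def}

A set such as $\{|x_i|<t\}$ is understood to be a subset of $E_i$. We put
\[
 \tilde B^i_t=\{|x_i|<t\},\qquad M_t=M\setminus\bigcup_i\{|x_i|\geq t\},
\]
and number the ends so that $m_1=\max_im_i$. The letters $c,C$ denote positive
constants depending only on $(M,g)$ and the charts.

\subsection{Three lemmas}

The first lemma constructs the new chart.

\begin{Lemma}\label{Lemma:Chart}
On the end $E_i$ write $x=x_i$, $t=|x|$, and set
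\[
 y=y_i=\lambda(t)\,x,\qquad
 \lambda(t)=1+\frac{m_i}{n-2}\,t^{2-n}-t^{2-n-\gamma/2}.
\]
For large $R_0$, the map $y$ is a diffeomorphism from $\{t\geq R_0\}$ onto the
complement of a centered ball, and
\begin{enumerate}
\item[(a)] $g\geq y^*\delta$ on $\{t\geq R_0\}$;
\item[(b)] $A(\{|y|=s\})=n\omega s^{n-1}+o(s)$ as $s\to\infty$;
\item[(c)] $dV=\bigl(1+m_i|y|^{2-n}+o(|y|^{2-n})\bigr)\,dy$ as $|y|\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\gamma\leq1\leq n-2$, \eqref{Eq:AS} shows that a vector $\xi$ of Euclidean
length $|\xi|$ in the chart $x$ has
$|\xi|_g=\bigl(\lambda+t^{2-n-\gamma/2}+O(t^{2-n-\gamma})\bigr)|\xi|$. Hence, for
large $t$,
\begin{equation}\label{Eq:Length}
 \lambda|\xi|\leq|\xi|_g\leq\bigl(1+o(t^{2-n})\bigr)\lambda|\xi| .
\end{equation}
The map $x\mapsto y$ stretches the directions tangent to centered spheres by
$\lambda$, and the radial direction by
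\[
 \lambda+t\lambda'=\lambda-m_it^{2-n}+o(t^{2-n}).
\]
As $m_i>0$, this number lies in $(0,\lambda)$ for large $t$. So $y$ is a
diffeomorphism there, and \eqref{Eq:Length} gives (a) and (b). It also gives
$dV=(1+o(t^{2-n}))\frac{\lambda}{\lambda+t\lambda'}\,dy$, which is (c) because
$|y|/t\to1$.
\end{proof}

On each end let $N=\nabla|x|/|\nabla|x||_g$. By \eqref{Eq:AF},
$\dv N=(n-1)/|x|+O(|x|^{-2})$. We fix $R_0\geq2$ so large that on each set
$\{|x_i|\geq R_0\}$ the lemma holds, $\frac12\delta\leq g\leq2\delta$ in both
charts, and
\begin{equation}\label{Eq:MeanConvex}
 \dv N\geq1/|x| .
\end{equation}
Applying \eqref{Eq:Euclid} in each end and adding, we get
\begin{equation}\label{Eq:Crude}
 \Per(F)\geq c_0V(F)^{\frac{n-1}n}
 \qquad\text{if }F\subseteq M\setminus M_{R_0},\ V(F)<\infty,
\end{equation}
with $c_0=c_0(n)>0$.

For large $v$, define $r=r(v)$ by requiring that $\{|x_1|\geq R_0,\ |y_1|<r\}$
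have volume $v$. Then $v/r^n\to\omega$. Using this set as a competitor, we obtain
from (b) that
\begin{equation}\label{Eq:Upper}
 I(v)\leq n\omega r^{n-1}+o(r).
\end{equation}
From now on $o(\cdot)$ and $O(\cdot)$ refer to $v\to\infty$, and are uniform in
the sets under consideration.

The second lemma says that every nearly optimal set is centered in one end.

\begin{Lemma}\label{Lemma:Center}
Let $v$ be large, $V(F)=v$ and $\Per(F)\leq I(v)+1$. Then there is an index $k$
with $m_k=m_1$ and $V(F\Delta\tilde B^k_r)=o(r^n)$.
\end{Lemma}

\begin{proof}
Let $G_i=y_i(F\cap\{|x_i|\geq R_0\})$, write $|G_i|=\omega\rho_i^n$, and let
$\rho_k$ be the largest $\rho_i$. By \eqref{Eq:Euclid}, (a) and \eqref{Eq:Upper},
\begin{equation}\label{Eq:Area}
 n\omega\sum_i\rho_i^{n-1}\leq\sum_i\Per_\delta(G_i)
 \leq\Per(F)+A(\partial M_{R_0})\leq n\omega r^{n-1}+o(r).
\end{equation}
In particular $\rho_k\leq r\,(1+o(r^{2-n}))$, and therefore
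\begin{equation}\label{Eq:EuclVol}
 \sum_i\rho_i^n\leq\rho_k\sum_i\rho_i^{n-1}\leq r^n+o(r^2).
\end{equation}

Put $J(G)=\int_G|y|^{2-n}dy$. The function $|y|^{2-n}-\rho^{2-n}$ is positive in
$B_\rho$ and nonpositive outside. So for $|G|<\infty$ and $\rho>0$,
\begin{equation}\label{Eq:Bathtub}
 J(B_\rho)-J(G)=\int_{G\Delta B_\rho}\bigl||y|^{2-n}-\rho^{2-n}\bigr|\,dy
 +\rho^{2-n}\bigl(|B_\rho|-|G|\bigr).
\end{equation}
Thus $J(G_i)\leq J(B_{\rho_i})=\frac{n\omega}2\rho_i^2=O(r^2)$. For every
$\eta>0$, the integral over $G_i$ of the error term in (c) is at most
$\eta J(G_i)+C_\eta$ in absolute value, so it is $o(r^2)$. Computing $v$ once
from $F$ and once from the definition of $r$, we find
\begin{equation}\label{Eq:Volume}
 \sum_i\bigl(\omega\rho_i^n+m_iJ(G_i)\bigr)=\omega r^n+m_1J(B_r)+o(r^2).
\end{equation}

Since $n\geq3$, this gives $\sum_i\rho_i^n=r^n+o(r^n)$. By \eqref{Eq:Area} and
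\eqref{Eq:EuclVol} it follows that $\rho_k=r+o(r)$. Then \eqref{Eq:Area} gives
$\rho_i=o(r)$, and so $J(G_i)=o(r^2)$, for $i\neq k$. Inserting
\eqref{Eq:EuclVol} in \eqref{Eq:Volume} now yields
$m_1J(B_r)-m_kJ(G_k)\leq o(r^2)$. By \eqref{Eq:Bathtub} and
$|G_k|=|B_r|+o(r^n)$, this says that
\[
 (m_1-m_k)\frac{n\omega}2r^2
 +m_k\int_{G_k\Delta B_r}\bigl||y|^{2-n}-r^{2-n}\bigr|\,dy\leq o(r^2).
\]
Both terms on the left are nonnegative, so $m_k=m_1$ for large $v$. For
$\eta\in(0,1)$, the integrand is at least $c_\eta r^{2-n}$, with $c_\eta>0$,
outside the shell $\{||y|-r|\leq\eta r\}$. This shell has measure at most
$C\eta r^n$. Hence $|G_k\Delta B_r|=o(r^n)$. The rest of $F$ has volume $o(r^n)$,
and $|y_k|/|x_k|\to1$ at infinity, so the lemma follows.
\end{proof}

The third lemma removes the volume constraint by dilating the ends.

\begin{Lemma}\label{Lemma:Dilation}
There is $\Lambda>0$ such that, for all large $v$ and all $v'\geq0$,
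\[
 I(v)\leq I(v')+\frac\Lambda r\,|v-v'| .
\]
\end{Lemma}

\begin{proof}
Let $X$ be a smooth vector field on $M$ equal to the position field
$\sum_ax^a\partial_a$ on each set $\{|x_i|\geq2\}$. Its flow $\phi_t$ exists for
all times. By \eqref{Eq:AF}, $\mathcal L_Xg-2g\to0$ at infinity. So
$\mathcal L_Xg$ is bounded, and $\Per(\phi_tF)\leq e^{L|t|}\Per(F)$ for a
constant $L\geq1$ and all $F$. Also $\dv X\to n$, so $\dv X\geq2$ outside a
compact set. Hence there is $v_1>0$ such that, for every $F$ of finite volume,
\[
 \frac d{dt}V(\phi_tF)=\int_{\phi_tF}\dv X\,dV\geq2V(\phi_tF)-v_1 .
\]
Thus $\log V(\phi_tF)$ has derivative at least $1$ whenever $V(\phi_tF)\geq v_1$.

Let $v\geq2v_1$ and $|v-v'|\leq v/2$. The flow takes any set of volume $v'$ to one
of volume $v$ at a time $t$ with $|t|\leq|\log(v'/v)|\leq2|v-v'|/v$. Therefore
\[
 I(v')\geq\bigl(1-2L|v-v'|/v\bigr)\,I(v).
\]
This also holds if $|v-v'|>v/2$, because the right side is then nonpositive.
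Finally $I(v)/v\leq C/r$ by \eqref{Eq:Upper}.
\end{proof}

\subsection{Existence and shape of large isoperimetric regions}

\begin{proof}[Proof of Theorem \ref{Res:Main}]
\emph{Step 1: existence.} Fix a large $v$ and a minimizing sequence $F_j$ of
volume $v$. After passing to a subsequence, $F_j\to\Omega$ in $L^1_{loc}(M)$. Let
$w=v-V(\Omega)\geq0$. By Lemma \ref{Lemma:Center}, for large $j$ all but $o(r^n)$
of the volume of $F_j$ lies in the bounded set $M_r$. Hence $w=o(r^n)$.

Let $T>R_0$. By the coarea formula we can cut $F_j$ along some
$\partial M_{t_j}$, with $T<t_j<2T$, in a slice of area at most $Cv/T$. Applying
\eqref{Eq:Crude} to the outer piece gives
\[
 \Per(F_j)\geq\Per(F_j,M_T)+c_0V(F_j\setminus M_{2T})^{\frac{n-1}n}-Cv/T .
\]
Let $j\to\infty$, then $T\to\infty$, and use Lemma \ref{Lemma:Dilation}:
\[
 I(v)\geq\Per(\Omega)+c_0w^{\frac{n-1}n}
 \geq I(v)-\frac\Lambda r\,w+c_0w^{\frac{n-1}n}.
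\]
So either $w=0$ or $w\geq(c_0r/\Lambda)^n$. The latter is impossible for large
$v$. Thus $V(\Omega)=v$ and $\Per(\Omega)=I(v)$.

\medskip
From now on $\Omega$ is any isoperimetric region of large volume $v$, and $k$ is
given by Lemma \ref{Lemma:Center}. By Lemma \ref{Lemma:Dilation}, both $F=\Omega$
and $F=M\setminus\Omega$ satisfy
\begin{equation}\label{Eq:AlmostMin}
 \Per(F)\leq\Per(F')+\frac\Lambda r\,V(F\Delta F')
 \qquad\text{whenever }F\Delta F'\text{ is bounded}.
\end{equation}
In the next two steps $\varepsilon<\min\{1/4,1/\Lambda\}$ is any sufficiently
small positive number, and $v$ is large in terms of $\varepsilon$. In particular
$\varepsilon r>2R_0$.

\medskip
\emph{Step 2: the region $|x|\geq\varepsilon r$.} Let $p\in\partial\Omega$ with
$|x_i(p)|\geq\varepsilon r$. For $0<t\leq\varepsilon r/2$, let
$Q_t=\{|x_i-x_i(p)|<t\}$. Let $F$ be $\Omega$ or its complement, and put
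$\mu(t)=V(F\cap Q_t)$, so that $0<\mu\leq C(\varepsilon r)^n$. Use
\eqref{Eq:Crude}, then \eqref{Eq:AlmostMin} with $F'=F\setminus Q_t$, then the
coarea formula. For almost every $t$ this gives
\[
 c_0\mu^{\frac{n-1}n}\leq\Per(F\cap Q_t)
 \leq2A(F\cap\partial Q_t)+\frac\Lambda r\,\mu
 \leq C\mu'+C\varepsilon\mu^{\frac{n-1}n}.
\]
For small $\varepsilon$ the last term is absorbed on the left. Then
$(\mu^{1/n})'\geq c$, so both $\Omega$ and its complement have volume at least
$c(\varepsilon r)^n$ in $Q_{\varepsilon r/2}$. By Lemma \ref{Lemma:Center}, the
ball $Q_{\varepsilon r/2}$ can be neither contained in $\tilde B^k_r$ nor disjoint
from it. Hence $i=k$ and $||x_k(p)|-r|<\varepsilon r$.

It follows that $\partial\Omega$ misses each of the connected sets
\[
 \{\varepsilon r\leq|x_k|\leq(1-\varepsilon)r\},\qquad
 \{|x_k|\geq(1+\varepsilon)r\},\qquad
 \{|x_i|\geq\varepsilon r\}\quad(i\neq k).
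\]
By Lemma \ref{Lemma:Center} again, the first lies in the interior of $\Omega$ and
the others in its exterior.

\medskip
\emph{Step 3: the region $R_0<|x|<\varepsilon r$.} Fix $i$ and let
$W=\{R_0<|x_i|<\varepsilon r\}$. Take $F=M\setminus\Omega$ if $i=k$, and
$F=\Omega$ otherwise. By Step 2, $F$ misses a neighborhood of the outer boundary
sphere of $W$. Let $a$ be the area of the trace of $F\cap W$ on the inner sphere.
Removing $F\cap W$ from $F$ deletes the perimeter in $W$ and adds at most $a$ on
that sphere. By \eqref{Eq:MeanConvex}, the divergence theorem and
\eqref{Eq:AlmostMin},
\begin{align*}
 \frac{V(F\cap W)}{\varepsilon r}&\leq\int_{F\cap W}\dv N\,dV\leq\Per(F,W)-a\\
 &\leq\Per(F)-\Per(F\setminus W)\leq\frac\Lambda r\,V(F\cap W).
\end{align*}
Since $\varepsilon\Lambda<1$, we get $V(F\cap W)=0$. Together with Step 2, this
gives
\begin{equation}\label{Eq:Sandwich}
 \{R_0<|x_k|<(1-\varepsilon)r\}\subseteq\Omega\setminus\overline{M_{R_0}}
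 \subseteq\{|x_k|<(1+\varepsilon)r\}.
\end{equation}
This proves (i), with $R=R_0+1$ and any geodesic ball
$B\supseteq\overline{M_R}$.

It also proves (iii). Indeed, let $W$ be as in (iii) and let $D\subseteq W$ be a
competitor. The set $\Omega'=D\cup(\Omega\setminus W)$ has volume $v$. Neither
$\Omega$ nor $\Omega'$ carries perimeter on $\Sigma$, since their traces from both
sides equal $1$. So $\Per(D,W)-\Per(\Omega,W)=\Per(\Omega')-\Per(\Omega)\geq0$.

\medskip
\emph{Step 4: the graph.} What remains is a routine use of regularity theory.
Rescale by setting
\[
 G=r^{-1}\bigl(x_k(\Omega\cap E)\cup\overline{B_R}\bigr),\qquad
 h_{ab}(z)=g_{ab}(rz).
\]
As $\varepsilon$ in \eqref{Eq:Sandwich} is arbitrarily small,
$B_{1-o(1)}\subseteq G\subseteq B_{1+o(1)}$. On the annulus $\{1/2<|z|<2\}$ we
have $h\to\delta$ in $C^2$ by \eqref{Eq:AF}. For variations supported there, $G$
satisfies \eqref{Eq:AlmostMin} in the metric $h$, with $\Lambda$ in place of
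$\Lambda/r$. By \eqref{Eq:Upper}, $\Per_\delta(G)\leq n\omega+o(1)$. So the
divergence theorem gives
\[
 \frac12\int_{\partial^*G}\Bigl|\nu_G-\frac z{|z|}\Bigr|^2dA_\delta
 =\Per_\delta(G)-\int_G\frac{n-1}{|z|}\,dz\leq o(1).
\]
Let $p\in\partial G$ and $t<1/4$. Comparison with $G\setminus B_t(p)$ gives
$\Per_\delta(G,B_t(p))\leq Ct^{n-1}$. Therefore
\[
 t^{1-n}\int_{\partial^*G\cap B_t(p)}\Bigl|\nu_G-\frac p{|p|}\Bigr|^2dA_\delta
 \leq Ct^2+t^{1-n}o(1).
\]
Fix $t$ with $Ct^2+\Lambda t<\varepsilon_0$. For large $v$, Theorem \ref{Thm:Reg}
applies at every $p\in\partial G$, in $B_t(p)$ rescaled to unit size, with
$e=p/|p|$. So $\partial G$ is a $C^{1,\beta}$ hypersurface with uniform bounds,
and $\nu_G(p)\cdot p/|p|\geq1/2$. A ray from the origin thus leaves $G$
transversally whenever it meets $\partial G$, and so meets it exactly once. Hence
$\partial G=\{(1+u(\theta))\theta:\theta\in\Sph^{n-1}\}$, where $u$ is bounded in
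$C^{1,\beta}$ and tends to $0$ uniformly.

Because $\Omega$ is isoperimetric, $\partial G$ has constant mean curvature $H$
with respect to $h$ in the weak sense, and $|H|\leq\Lambda$ by
\eqref{Eq:AlmostMin}. So $u$ is smooth and solves a uniformly elliptic equation
\[
 a^{ij}(\theta,u,\nabla u)\,\nabla^2_{ij}u=b(\theta,u,\nabla u).
\]
The coefficients involve only $h$, $\partial h$ and $H$, so they are uniformly
bounded and Lipschitz in their arguments. Schauder estimates
\cite[Chapter 6]{GT} bound $u$ in $C^{2,\beta}$, and then in $C^{2,\alpha}$ for
every $\alpha<1$. By interpolation, $u\to0$ in $C^{2,\alpha}$ for every
$\alpha<1$. Finally $\bar r/r\to1$ by \eqref{Eq:Sandwich}. Replacing $u$ by
$(r/\bar r)(1+u)-1$ gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:OneEnd}]
Let $l=1$ and $Z=M_R\setminus\Omega$. By \eqref{Eq:Sandwich},
$Z\subseteq\overline{M_{R_0}}$, so $\Per(\Omega\cup Z)=\Per(\Omega)-\Per(Z)$. Then
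\eqref{Eq:AlmostMin} gives $\Per(Z)\leq\Lambda V(Z)/r$. The Poincar\'e inequality
for functions with compact support in $M_R$ gives $V(Z)\leq C\Per(Z)$. Hence
$V(Z)=0$ for large $v$, and $\Omega\supseteq M_{r/2}$.

For general $l$, apply this to $\hat M_k$. Its large isoperimetric regions exist
and contain a neighborhood of the added ball. Their parts in $E$ are therefore
competitors in (iii), and the claim follows.
\end{proof}

\begin{Rem}\label{Rem:Sigma}
For $l\geq2$, one cannot ask that $\Omega$ contain the sphere $\{|x_k|=1\}$ of an
arbitrary admissible chart. For each $i$ choose a point $q_i\notin B$ in an end
other than $E_i$, the $q_i$ being distinct. Compose all the charts with one
compactly supported diffeomorphism of $M$, chosen so that the new sphere
$\{|x_i|=1\}$ passes through $q_i$ for every $i$. Definition \ref{Def:AS} still
holds, and the isoperimetric regions are unchanged. But by (i), a large region
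lying in the $k$-th end omits a neighborhood of $q_k$.
\end{Rem}

\end{document}
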